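\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\GTOP}{\mathrm G/\mathrm{TOP}}
\newcommand{\GO}{\mathrm G/\mathrm O}
\newcommand{\Mbar}{\overline M}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fe}{\mathfrak e}
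\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ph}{ph}

\title[Proper nonrigidity of locally symmetric manifolds]
{Proper Homotopy Nonrigidity of Irreducible Locally Symmetric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Weinberger proved that an arithmetic locally symmetric manifold of $\Q$-rank at least three has a finite cover that is not properly rigid. We determine whether the cover is needed. For irreducible manifolds it never is: each one is the target of a proper homotopy equivalence that is not properly homotopic to a homeomorphism. Apart from finitely many universal covers, each such proper homotopy type even contains infinitely many pairwise nonhomeomorphic smooth manifolds. For reducible manifolds the cover can be needed: we construct a properly rigid arithmetic six-manifold of $\Q$-rank three.
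\end{abstract}

\maketitle

\section{Introduction}

The Borel conjecture predicts that a homotopy equivalence between closed aspherical manifolds can be deformed to a homeomorphism. Its analogue for open manifolds concerns proper maps. A manifold $M$ is \emph{properly rigid} if every proper homotopy equivalence $N\to M$, with $N$ a topological manifold without boundary, is properly homotopic to a homeomorphism.

The basic test cases are the locally symmetric manifolds of finite volume,
\[
M=\Gamma\backslash X.
\]
Here $X$ is a symmetric space without compact or Euclidean factors, and $\Gamma$ is a torsion-free lattice in the full isometry group of $X$. We call $M$ \emph{irreducible} if none of its finite covers is a Riemannian product.

The topology of $M$ at infinity is governed by the $\Q$-rank of $\Gamma$. In $\Q$-rank at most two the ends are aspherical, and proper rigidity in high dimensions follows from Farrell--Jones theory; see \cite{FJ,Weinberger}. In $\Q$-rank at least three the picture changes. Block and Weinberger \cite{BW} showed that this is exactly the range in which an irreducible $M$ has a complete metric of uniformly positive scalar curvature. In the same range, Chang and Weinberger \cite{CW1} proved that every arithmetic $M$ has a \emph{finite cover} that is not properly rigid. They later used modular symbols to produce exotic structures of infinite order on many such covers \cite{CW2}. When the rank is large, Borel's stable cohomology classes \cite{BorelStable} can be used instead of a cover; see \cite[Chapter~3]{Weinberger}. These results leave open whether a manifold of $\Q$-rank at least three can itself be properly rigid. We answer this question.

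\begin{maintheorem}[Proper nonrigidity and rigidity]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item No irreducible locally symmetric manifold of finite volume and $\Q$-rank at least three is properly rigid.
\item There is a reducible arithmetic locally symmetric six-manifold of $\Q$-rank three that is properly rigid.
\end{enumerate}
\end{maintheorem}

For almost every $X$, the failure is already visible in the homeomorphism types. We say that an irreducible symmetric space of rank at least three has \emph{exterior type} if the Lie algebra of its isometry group is $\fsl(n,\R)$, $\fsl(m,\HH)$, or a complex simple Lie algebra.

\begin{maintheorem}[Infinite families]\label{thm:infinite}
Let $M=\Gamma\backslash X$ be irreducible of $\Q$-rank at least three. Suppose that $X$ has an irreducible factor that is not of exterior type, or an irreducible factor of rank at least ten, or at least seven irreducible factors. Then infinitely many pairwise nonhomeomorphic manifolds, each the interior of a compact smooth manifold, are properly homotopy equivalent to $M$.
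\end{maintheorem}

Up to rescaling the factors, Theorem~\ref{thm:infinite} excludes only finitely many spaces $X$.

The topological step in both theorems is the following reduction to cohomology. It goes back to Chang and Weinberger \cite{CW1,CW2}, and we include a proof.

\begin{theorem}[Cohomological nonrigidity principle]\label{thm:principle}
Let $M=\Gamma\backslash X$ be arithmetic of $\Q$-rank at least three.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $H^2(M;\Z/2)\neq0$, or if $H^{2i}(M;\Q)\neq0$ for some $i\geq1$, then $M$ is not properly rigid.
\item If $H^{4i}(M;\Q)\neq0$ for some $i\geq1$ and $\Out(\Gamma)$ is finite, then the conclusion of Theorem~\ref{thm:infinite} holds.
\item If $[M,\GTOP]=0$ and $\Wh(\Gamma)=\widetilde K_0(\Z\Gamma)=0$, then $M$ is properly rigid.
\end{enumerate}
\end{theorem}

The difficulty is to find the required classes for a given lattice, with no freedom to shrink it. This is done by the next result.

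\begin{maintheorem}[Even-dimensional cohomology]\label{thm:even}
Let $M=\Gamma\backslash X$ be irreducible of $\Q$-rank at least three. Suppose that the image of $\Gamma$ in $\pi_0\Isom(X)$ has no subgroup of index two, as is the case when $\Gamma$ lies in the identity component. Then $H^{2i}(M;\Q)\neq0$ for some $i\geq1$.
\end{maintheorem}

The absence of torsion is essential here, since $\SL_4(\Z)$ and $\SL_5(\Z)$ have the rational cohomology of $S^3$ and $S^5$ \cite{LS}. For most lattices we obtain the class from an invariant differential form, by a nonvanishing criterion due to Franke \cite{Franke}. This leaves the lattices commensurable with $\SL_n(\Z)$ for $n=4,5,6$. For these we intersect nilmanifolds with the generalized modular symbols of Ash and Borel \cite{AB}. If $n=4$ or $5$ and there is no even cohomology in positive degrees, then $\Gamma$ must be transitive on rational flags of a certain type. Theorems of Kantor and Cameron--Kantor on finite linear groups then force $\Gamma$ to contain an element of order five.

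We begin with the surgery argument. We then prove the criterion for invariant forms and verify it, treat the three remaining commensurability classes, and deduce the nonrigidity theorems. The last two sections give the rigid example and state what remains open.

\section{The cohomological nonrigidity principle}

Let $M$ be arithmetic of $\Q$-rank $r\geq3$; then $\dim M\geq6$. Borel and Serre \cite{BS} exhibit $M$ as the interior of a compact manifold with corners $\Mbar$. The boundary of its universal cover is homotopy equivalent to a wedge of $(r-1)$-spheres, and so is simply connected. Hence $\partial\Mbar$ is connected and
\[
\pi_1(\partial\Mbar)\xrightarrow{\ \cong\ }\pi_1(\Mbar)=\Gamma.
\]
In this section the corners are rounded.

Wall's $\pi$--$\pi$ theorem \cite[Theorem~3.3]{Wall} now applies, in the topological category by \cite{KS}. It shows that every $x\in[M,\GTOP]$ is the normal invariant of a simple homotopy equivalence of compact manifold pairs
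\[
f_x\colon(W_x,\partial W_x)\longrightarrow(\Mbar,\partial\Mbar).
\]
Together with the $s$-cobordism theorem, it also shows that a simple homotopy equivalence of pairs with zero normal invariant is homotopic, as a map of pairs, to a homeomorphism. For $x\in[M,\GO]$ one obtains a smooth $W_x$.

We arrange that $f_x$ is a product on boundary collars and preserves their complements, and likewise for a homotopy inverse and the homotopies. Then $f_x$ restricts to a proper homotopy equivalence $\Int(W_x)\to M$.

Two steps below are as in Kim's work on interiors of contractible manifolds \cite{Kim}: separating an affine family of invariants by the orbits of a finite outer automorphism group, and recovering the boundary from the proper homotopy type.

\begin{proof}[Proof of Theorem~\ref{thm:principle}]
(i) After localization at $2$, the space $\GTOP$ is the product of the spaces $K(\Z_{(2)},4j)$ and $K(\Z/2,4j-2)$ for $j\geq1$ \cite{MM}. Since $M$ has finite homotopy type, either hypothesis gives a nonzero $x\in[M,\GTOP]$.

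Suppose that $\Int(W_x)\to M$ is properly homotopic to a homeomorphism, and let
\[
F\colon\Int(W_x)\times I\longrightarrow M\times I
\]
be the track of the homotopy. It is a homotopy equivalence, so it is covered by normal bundle data extending those of $f_x$. Let $M_0\subset M$ be the complement of a small open collar. Make $F$ transverse to $\partial M_0\times I$, keeping the two ends fixed. As $F$ is proper, $F^{-1}(M_0\times I)$ is compact. It is a normal bordism of pairs from a copy of $f_x$ to a homeomorphism. Thus $x=0$, a contradiction.

(ii) The map $[M,\GO]\to\widetilde{KO}(M)$ and the Pontryagin character
\[
\ph\colon\widetilde{KO}(M)\longrightarrow\bigoplus_{j\geq1}H^{4j}(M;\Q)
\]
are rational isomorphisms. We can therefore choose $x\in[M,\GO]$ and a rational class $c\neq0$ such that
\[
\ph(TW_{jx})=f_{jx}^*\bigl(\ph(TM)+jc\bigr),\qquad j\in\Z.
\]
A homeomorphism $\Int(W_{jx})\to\Int(W_{lx})$ determines a self-equivalence of $M=B\Gamma$. Rational Pontryagin classes are topological invariants by Novikov's theorem. Hence $\ph(TM)+jc$ and $\ph(TM)+lc$ lie in one $\Out(\Gamma)$-orbit. The orbits are finite, so infinitely many homeomorphism types occur.

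(iii) Let $f\colon N\to M$ be a proper homotopy equivalence. The dimension, the number of ends, inward tameness, and the fundamental pro-group at infinity are proper homotopy invariants. Thus $N$ has one tame end, with stable fundamental group $\Gamma$. Since $\widetilde K_0(\Z\Gamma)=0$, Siebenmann's theorem \cite{Siebenmann} makes $N$ the interior of a compact manifold $W$.

After a proper homotopy, $f$ is a product on collars. The induced map $\partial W\to\partial\Mbar$ is a homotopy equivalence, because it represents an isomorphism between the pro-homotopy types of the ends; see \cite[Section~3]{Kim}. So $f$ extends to a homotopy equivalence of pairs. By hypothesis it is simple and has zero normal invariant. It is therefore homotopic as a map of pairs to a homeomorphism. Using a collar, we adjust the homotopy so that it sends interior points to interior points. Its restriction to $N$ is then proper.
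\end{proof}

\section{A general criterion for invariant forms}

\subsection{Levi submanifolds}

Let $G=\Isom(X)^0$, fix $o\in X$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. Elements of $\mathfrak g$ are regarded as Killing fields. Write $I(X)$ for the algebra of $G$-invariant forms on $X$. These forms are closed. Evaluation at the base point identifies $I(X)$ with the algebra of invariant forms on the compact dual $X_u=G_u/K$, and hence with $H^*(X_u;\R)$.

For $0\neq H\in\mathfrak p$, let $Y_H$ be the orbit of $o$ under the centralizer of $H$ in $G$. We call $Y_H$ a \emph{Levi submanifold}. The centralizer is a Levi factor of a proper parabolic subgroup, and the codimension of $Y_H$ is the dimension of the unipotent radical of that subgroup. We say that a form \emph{vanishes on} a submanifold if its pullback is zero.

\begin{lemma}\label{lem:contraction}
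For every $\phi\in I(X)$, the contraction $\iota_H\phi$ vanishes on $Y_H$. In particular, $\phi$ vanishes on $Y_H$ if $\deg\phi\geq\dim Y_H$.
\end{lemma}

\begin{proof}
The form $\iota_H\phi$ is invariant under the centralizer of $H$. So it is enough to work at the base point, and we may pass to $X_u$. For Killing fields $A,B\in\mathfrak g_u$, Cartan's formulas give
\[
\iota_{[A,B]}\phi=d(\iota_A\iota_B\phi).
\]
Since $\mathfrak g_u$ is perfect, $\iota_{iH}\phi$ is exact on $X_u$. Its restriction to the orbit of the connected centralizer of $iH$ is an invariant form on a compact symmetric space. It is thus harmonic and exact, hence zero. The last assertion follows because $H$ is a nowhere vanishing vector field tangent to $Y_H$.
\end{proof}

\subsection{The criterion}

Let $\Gamma$ be arithmetic. For a proper parabolic $\Q$-subgroup $P$, let $N_P$ be its real unipotent radical and let $A_P\subset\exp\mathfrak p$ be its $\Q$-split component relative to $o$. If $P$ is maximal, put $Y_P=Y_H$, where $H$ spans the Lie algebra of $A_P$.

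The following statement is part of Franke's description of the kernel of the Borel map \cite{Franke}; see also \cite{SV}. We give a direct proof by Stokes' theorem. For $\GL_n(\Z)$, a proof by extending the forms to the boundary is due to Brown \cite{Brown}.

\begin{proposition}[Nonvanishing criterion]\label{prop:criterion}
Let $\omega\in I(X)$ be $\Gamma$-invariant. Suppose that some $\eta\in I(X)$ of complementary degree satisfies $\omega\wedge\eta\neq0$ and vanishes on $Y_P$ for every maximal parabolic $\Q$-subgroup $P$. Then $[\omega]\neq0$ in $H^*(M;\R)$.
\end{proposition}

\begin{proof}
We may pass to a finite cover and assume that $\Gamma\subset G$. Let $P$ be a proper parabolic $\Q$-subgroup with simple roots $\alpha_1,\dots,\alpha_s$ on $A_P$. It gives a horospherical decomposition
\[
N_P\times X_P\times A_P\xrightarrow{\ \cong\ }X,\qquad(u,z,a)\longmapsto uaz.
\]
The corresponding Borel--Serre corner is $N_P\times X_P\times[0,\infty)^s$, with coordinates $t_i=a^{-\alpha_i}$ on the last factor \cite{BS}. Let $H_1,\dots,H_s$ be the basis dual to the simple roots. Each $Y_{H_i}$ contains $X_P$ and equals $Y_{P_i}$ for a maximal $P_i\supset P$.

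Choose a basis $U_j$ of the Lie algebra of $N_P$ consisting of $A_P$-weight vectors, with dual left-invariant forms $\theta_j$. The weight of $U_j$ is $\sum_im_{ji}\alpha_i$ for integers $m_{ji}\geq0$. Translation by $(ua)^{-1}$ carries the left-invariant vector $U_j$ to $\prod_it_i^{m_{ji}}$ times the Killing field $U_j$ at $z$. It carries $t_i\partial/\partial t_i$ to $-H_i$. Every $\phi\in I(X)$ therefore has an expansion
\begin{equation}\label{eq:expansion}
\phi=\sum_{S,T}\Bigl(\prod_it_i^{m_i(S)}\Bigr)\,
\bigwedge_{j\in S}\theta_j\wedge\bigwedge_{i\in T}\frac{dt_i}{t_i}\wedge\phi_{S,T},
\qquad m_i(S)=\sum_{j\in S}m_{ji}.
\end{equation}
Up to sign, $\phi_{S,T}$ is obtained by contracting $\phi$ with the fields $U_j$, $j\in S$, and $H_i$, $i\in T$, and restricting to $X_P$.

Suppose that $m_i(S)=0$. Then all these fields commute with $H_i$, so they are tangent to $Y_{P_i}$. If also $i\in T$, Lemma~\ref{lem:contraction} gives $\phi_{S,T}=0$. Thus \eqref{eq:expansion} has no poles, and every invariant form extends smoothly to $\Mbar$.

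For $\phi=\eta$, the hypothesis gives $\eta_{S,T}=0$ whenever $m_i(S)=0$. Every term of $\eta$ is therefore divisible by $t_i$ or by $dt_i$. Hence $\eta$ vanishes on every boundary face.

If $\omega$ were exact on $M$, it would have a smooth primitive $\beta$ on $\Mbar$, since $M\hookrightarrow\Mbar$ is a homotopy equivalence. Stokes' theorem would give
\[
\int_M\omega\wedge\eta=\int_{\partial\Mbar}\beta\wedge\eta=0.
\]
But $\omega\wedge\eta$ is a nonzero constant multiple of the volume form.
\end{proof}

\section{Verification of the criterion}\label{sec:verification}

\subsection{Irreducible symmetric spaces}

Let $Y$ be an irreducible symmetric space of noncompact type and rank at least three. The facts about the cohomology of compact symmetric spaces used here can be found in \cite{GHV}.

\begin{definition}
A form $\xi\in I(Y)$ is \emph{detectable} if there is an $\eta\in I(Y)$ of complementary degree such that $\xi\wedge\eta\neq0$ and $\eta$ vanishes on every Levi submanifold.
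\end{definition}

The spaces of exterior type have the following algebras of invariant forms.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\mathfrak g&I(Y)&\tau\\ \hline
\fsl(n,\R),\ n\text{ odd}&\Lambda(x_5,x_9,\dots,x_{2n-1})&x_{2n-1}\\
\fsl(n,\R),\ n\text{ even}&\Lambda(x_5,x_9,\dots,x_{2n-3})\otimes\R[e_n]/(e_n^2)&x_{2n-3}\wedge e_n\\
\fsl(m,\HH)&\Lambda(x_5,x_9,\dots,x_{4m-3})&x_{4m-3}\\
\text{complex, of rank }\ell&\Lambda(y_1,\dots,y_\ell)&y_\ell
\end{array}
\]
In the first three rows, $Y$ is a space of positive definite matrices $Z$ of determinant one, and $x_j=\tr\bigl((Z^{-1}dZ)^j\bigr)$. A quaternionic matrix is regarded as a complex matrix of size $2m$. The form $e_n$ is the Euler form of the standard representation of $\operatorname{SO}(n)$. In these rows $\Isom(Y)$ is generated by the general linear group, which fixes each $x_j$, and the symmetry $Z\mapsto Z^{-1}$, which negates each $x_j$. The group $\pi_0\Isom(Y)$ is a $2$-group.

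In the last row, $Y_u$ is a compact simple group and the $y_i$ are its primitive generators, ordered by degree. The forms $y_1$ and $y_\ell$ are the only generators in their degrees. These degrees are $3$ and $2h-1$, where $h$ is the Coxeter number.

\begin{lemma}\label{lem:tau}
The form $\tau$ in the table vanishes on every Levi submanifold. Consequently, a nonzero product of generators containing no factor of $\tau$ is detectable.
\end{lemma}

\begin{proof}
In the first three rows, a Levi submanifold consists, in a suitable basis, of block diagonal matrices with at least two blocks. The form $x_j$ is the sum of the corresponding forms of the blocks. By the Amitsur--Levitzki identity, it is zero on a real or complex block of size $a$ when $j\geq2a$. This proves the assertion, except when $n$ is even and the blocks have sizes $1$ and $n-1$. There the standard bundle splits off a parallel line, so $e_n$ vanishes.

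In the complex case, $y_\ell$ restricts to a primitive class of the compact form of a proper Levi subgroup. Every simple factor of that subgroup has Coxeter number less than $h$, so the restriction is zero. For the last assertion, let $\eta$ be the product of the remaining generators.
\end{proof}

\begin{lemma}\label{lem:forms}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Y$ is not of exterior type, it carries a detectable $\Isom(Y)$-invariant form of degree $4$ or $8$.
\item If $Y$ is of exterior type and has rank at least ten, it carries a detectable $\Isom(Y)$-invariant form of degree $36$ or $44$.
\item Unless $\mathfrak g=\fsl(4,\R)$, the space $Y$ carries a nonzero $\Isom(Y)$-invariant form of positive even degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first construct a nonzero $\Isom(Y)$-invariant form $\xi$, using the classification. If $Y$ is Hermitian, take the square of the K\"ahler form. For $\mathfrak f_{4(4)}$, $\fe_{6(2)}$, $\fe_{7(-5)}$ and $\fe_{8(-24)}$, take the fundamental four-form of the quaternionic K\"ahler structure.

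For $\fe_{6(6)}$, $\fe_{7(7)}$ and $\fe_{8(8)}$, the algebra $\mathfrak k$ is $\fsp(4)$, $\mathfrak{su}(8)$ and $\fso(16)$, respectively. Let $\xi$ be the Chern--Weil form of the $\Aut(\mathfrak k)$-invariant polynomial $\tr Z^4$ in the defining representation of $\mathfrak k$. By Cartan's theorem, the kernel of the Chern--Weil map is generated by the restrictions of the invariant polynomials of $\mathfrak g$ of positive degree. There are no basic invariants of $\mathfrak g$ in degrees three and four. In degree four the kernel is therefore spanned by $(\tr Z^2)^2$, and $\xi$ is a nonzero eight-form.

There remain $\fso(p,q)$ and $\fsp(p,q)$ with $p\geq q\geq3$, other than $\fso(3,3)=\fsl(4,\R)$. Here $Y_u$ is a Grassmannian, and $TY_u\otimes\C=V_+\otimes V_-$, where the tautological complex bundles $V_\pm$ have trivial sum. Let $a$ and $b$ be their ranks, and write $\ch(V_+)=a+y$. Then
\[
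\ch(TY_u\otimes\C)=ab+(b-a)y-y^2.
\]
The lowest term of $y$ has degree four and nonzero square. So the Chern character form of the tangent bundle is nonzero in degree four if $p\neq q$, and in degree eight if $p=q$. Let $\xi$ be that component.

We claim that the Hodge dual $\eta=*\xi$ vanishes on every Levi submanifold. The codimension of such a submanifold is the dimension of a flag variety of $\mathfrak g\otimes\C$. It is at least $\ell$ in type $A_\ell$, at least $2\ell-1$ in types $B_\ell$ and $C_\ell$, at least $2\ell-2$ in type $D_\ell$, and at least $15$ in types $E$ and $F$. Type $A_\ell$ occurs only for $\mathfrak{su}(p,q)$, where $\ell\geq5$. Thus the codimension is at least $\deg\xi$ unless $\mathfrak g=\fso(4,4)$, and Lemma~\ref{lem:contraction} proves the claim.

For $\fso(4,4)$, the form $\eta$ has degree eight. A maximal Levi submanifold is the product of a line with either three hyperbolic planes or $\SL_4(\R)/\operatorname{SO}(4)$. The first has dimension seven. The second has invariant forms only in degrees $0,1,4,5,6,9,10$. So the claim holds here too.

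(ii) In the first three rows of the table take $x_5\wedge x_9\wedge x_{13}\wedge x_{17}$. In the last row $\mathfrak g$ is classical. Take the product of the generators of degrees $3,7,11,15$ given by the traces of the powers $2,4,6,8$ in the defining representation. These generators are fixed by complex automorphisms, and geodesic symmetries fix all invariant forms of even degree. These two kinds of isometry generate $\Isom(Y)$. Both products are detectable by Lemma~\ref{lem:tau}.

(iii) By (i), we may assume that $Y$ is of exterior type. In the first three rows take $x_5\wedge x_9$. In the last row take the product of two generators fixed by all diagram automorphisms. When such automorphisms exist, one can use degrees $3,7$ in types $A_\ell$ and $D_\ell$ other than $D_4$, and degrees $3,11$ in types $D_4$ and $E_6$.
\end{proof}

\subsection{Lattices with several factors}

For the rest of this section, $M=\Gamma\backslash X$ is irreducible of $\Q$-rank $r\geq3$. By Margulis' arithmeticity theorem \cite{Margulis}, there are a number field $k$ and an absolutely simple adjoint $k$-group $\mathbf H$ of $k$-rank $r$ such that $\Gamma$ is commensurable with $\mathbf H(\mathcal O_k)$ and
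\[
X=\prod_{v\mid\infty}X_v.
\]
Here $X_v$ is the symmetric space of $\mathbf H(k_v)$, and its rank is at least $r$. Since $\Gamma$ lies in the commensurator, it acts by $\Q$-automorphisms of $R_{k/\Q}\mathbf H$ \cite{BorelDensity}. Let $\Phi$ be the image of $\Gamma$ in $\pi_0\Isom(X)$.

\begin{lemma}\label{lem:factor}
Let $\omega\in I(X)=\bigotimes_vI(X_v)$ be $\Gamma$-invariant. If a nonzero multihomogeneous component of $\omega$ has degree zero in some factor, then $[\omega]\neq0$ in $H^*(M;\R)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the Hodge dual of that component. Then $\omega\wedge\eta\neq0$, and $\eta$ is divisible by the volume form of a factor. A proper parabolic $\Q$-subgroup $P$ comes from a proper parabolic $k$-subgroup of $\mathbf H$. So $Y_P$ projects to a submanifold of positive codimension in every $X_v$. Hence $\eta$ vanishes on $Y_P$, and Proposition~\ref{prop:criterion} applies.
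\end{proof}

\begin{corollary}\label{cor:factor}
Suppose that a factor $X_v$ carries a nonzero $\Isom(X_v)$-invariant form $\xi$ of degree $q$. If $X\neq X_v$, or if $\xi$ is detectable, then $H^q(M;\Q)\neq0$.
\end{corollary}

\begin{proof}
Transport $\xi$ to every factor isometric to $X_v$ and take the sum. The result is $\Isom(X)$-invariant. Apply Lemma~\ref{lem:factor} if there are several factors, and Proposition~\ref{prop:criterion} if there is one.
\end{proof}

Factors of type $\fsl(4,\R)$ need a separate construction. If there is one, then $\mathbf H$ has absolute rank three, so $\mathbf H=\PGL_4$. Let $\Pi$ be the image of $\Gamma$ in $\Aut(k)$. It acts freely on the real places of $k$.

\begin{lemma}\label{lem:sl4}
Let $\mathbf H=\PGL_4$. Let $S$ be a nonempty set of real places that has even cardinality and omits some archimedean place. If the stabilizer of $S$ in $\Pi$ acts on $S$ by even permutations, then $H^{5|S|}(M;\Q)\neq0$.
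\end{lemma}

\begin{proof}
Each element of $\Gamma$ is a composite of an element of $\PGL_4(k)$, a field automorphism, and possibly inverse transposition. It therefore permutes the forms $x_5^v$ of the real factors, up to a sign independent of $v$. Fix an ordering of $S$. Since $|S|$ is even, the form
\[
\sum_{g\in\Pi}\ \bigwedge_{v\in S}x_5^{gv}
\]
is $\Gamma$-invariant. Its component indexed by $S$ is nonzero by the assumption on the stabilizer. Lemma~\ref{lem:factor} applies.
\end{proof}

\subsection{Reduction to three commensurability classes}

\begin{proposition}\label{prop:generic}
Suppose that $\Phi$ has no subgroup of index two. Then either $H^{2i}(M;\Q)\neq0$ for some $i\geq1$, or else $\Phi=1$, $k=\Q$, and $\mathbf H=\PGL_n$ with $n\in\{4,5,6\}$.
\end{proposition}

\begin{proof}
Suppose first that $X$ has several factors. If one of them is not of type $\fsl(4,\R)$, use Lemma~\ref{lem:forms}(iii) and Corollary~\ref{cor:factor}. Otherwise $k$ is totally real and $\Pi$ is a quotient of $\Phi$. If $\Pi=1$, then $\Phi$ is a $2$-group and hence trivial, so Lemma~\ref{lem:factor} applies to the form $e_4$ of one factor. If $\Pi\neq1$, then $\Pi$ is not a $2$-group and has an element $g\neq1$ of odd order. There are then at least three places, and the set $\{v,gv\}$ has trivial stabilizer. Lemma~\ref{lem:sl4} gives $H^{10}(M;\Q)\neq0$.

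Now suppose that $X$ is irreducible. By Lemma~\ref{lem:forms}(i) and Corollary~\ref{cor:factor}, we may assume that it is of exterior type. If $\mathfrak g$ is complex, put
\[
\omega=
\begin{cases}
y_1\wedge\dots\wedge y_{\ell-1},&\ell\text{ odd},\\
y_2\wedge\dots\wedge y_{\ell-1},&\ell\text{ even}.
\end{cases}
\]
Since $\ell\geq3$, this form has positive even degree, and it is detectable by Lemma~\ref{lem:tau}. Isometries preserve the space of primitive forms in each degree, so $\Phi$ acts on the line $\R\omega$ by a sign character. This character is trivial, and Proposition~\ref{prop:criterion} applies.

In the remaining cases $k=\Q$, and $\Phi$ is a $2$-group and hence trivial. The form $x_5\wedge x_9$ is detectable for $\fsl(m,\HH)$ with $m\geq4$ and for $\fsl(n,\R)$ with $n\geq7$. This leaves $\fsl(n,\R)$ with $n=4,5,6$.

For these $n$, a nonsplit $\Q$-form of rank at least three must be an outer form with $n=6$. The types of its rational parabolic subgroups are invariant under the diagram involution. Their block sizes are thus palindromic, so each block has size at most four. Hence $x_9$ vanishes on every $Y_P$, and Proposition~\ref{prop:criterion} applies with $\omega=e_6$ and $\eta=x_5\wedge x_9$.
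\end{proof}

\section{\texorpdfstring{The groups $\SL_4$, $\SL_5$ and $\SL_6$}{The groups SL4, SL5 and SL6}}\label{sec:SL}

In this section $n\geq4$, and $X$ is the space of positive definite forms on $\R^n$ modulo scalars. The group $\Gamma\subset\PGL_n(\Q)\cap\PSL_n(\R)$ is torsion-free and commensurable with $\PSL_n(\Z)$.

\subsection{Modular symbols and nilmanifolds}

Let $\Q^n=V_1\oplus\dots\oplus V_s$, with $s\geq2$ nonzero summands. A permutation $\sigma$ determines the flag $F^\sigma$ with terms $V_{\sigma(1)}\oplus\dots\oplus V_{\sigma(i)}$. Put $F=F^{\mathrm{id}}$, and let $N$ be the real unipotent radical of its stabilizer. The intersection argument in the next lemma follows Ash and Borel \cite{AB}. We need a version that does not shrink $\Gamma$.

\begin{lemma}\label{lem:symbol}
Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item no $F^\sigma$ with $\sigma\neq\mathrm{id}$ lies in the $\Gamma$-orbit of $F$;
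\item the stabilizer of $F$ in $\Gamma$, acting by conjugation, preserves the orientation of $N$.
\end{enumerate}
Then $H^{\dim N}(M;\Q)\neq0$.
\end{lemma}

\begin{proof}
Let $Y\subset X$ consist of the forms for which the $V_i$ are mutually orthogonal. The action map $N\times Y\to X$ is a diffeomorphism, so an orientation of $N$ coorients $Y$. By (b), the subgroup $\Gamma_V$ preserving every $V_i$ preserves this coorientation.

Let $p_1,\dots,p_s$ be the projections onto the summands. Since $\Gamma$ is commensurable with $\PSL_n(\Z)$, all the conjugates $\gamma p_j\gamma^{-1}$ lie in one lattice $\Lambda\subset\operatorname{End}(\Q^n)$. If $z\in\gamma Y$, these conjugates are $z$-orthogonal projections, so they have $z$-norm one. It follows that the family of translates $\gamma Y$, indexed by $\Gamma/\Gamma_V$, is locally finite. Thus $\Gamma_V\backslash Y\to M$ is a proper cooriented immersion, with a dual class $c\in H^{\dim N}(M;\Z)$.

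Choose positive definite forms $q_i$ on $V_i\otimes\R$ for which no nontrivial rational decomposition of $V_i$ is orthogonal. This requires avoiding only countably many proper linear subspaces. For $t\geq1$, put
\[
z_t=\bigoplus_it^iq_i,\qquad Z_t=(\Gamma\cap N)\backslash Nz_t.
\]
Then $Z_t$ is a closed oriented manifold mapping to $M$. We show that $\langle c,[Z_t]\rangle>0$ for large $t$.

Suppose that $\gamma Y$ meets $Nz_t$. After multiplying $\gamma$ by an element of $\Gamma\cap N$, we may assume that the point of intersection is $z=uz_t$, with $u$ in a fixed compact subset of $N$. Let $v$ belong to a fixed basis of $V_i$. Since $u$ acts trivially on the successive quotients of $F$, there are constants $c_1,c_2>0$, independent of $t$ and $u$, such that
\[
|v|_z^2\leq c_1t^i,\qquad
|w|_z^2\geq c_2t^{i+1}\quad\text{for all }w\in\Lambda v\setminus F_i.
\]
For large $t$, the projections $\gamma p_j\gamma^{-1}$ must therefore preserve $F$.

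They induce rational $q_i$-orthogonal projections on $F_i/F_{i-1}$, each of which is zero or the identity. There are $s$ quotients and $s$ nonzero projections with sum one. So each projection is the identity on exactly one quotient. This says that $F=\gamma F^\sigma$ for some $\sigma$. By (a), $\gamma$ fixes $F$. By (b), the intersection is then transverse and positive. Finally, $Y$ itself meets $Nz_t$, so the intersection number is positive.
\end{proof}

\subsection{Transitivity forces torsion}

Let $\mathcal F_4$ be the set of two-dimensional subspaces of $\Q^4$. Let $\mathcal F_5$ be the set of flags in $\Q^5$ consisting of a line and a hyperplane containing it.

We use the following result. Kantor \cite{Kantor} proved that a group satisfying its hypothesis is doubly transitive on one-dimensional subspaces, and the conclusion is then \cite[Theorem~I]{CK}.

\begin{theorem}[Kantor; Cameron--Kantor]\label{thm:CK}
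Let $n\geq4$ and let $p$ be an odd prime. A subgroup of $\SL_n(\F_p)$ that is transitive on the two-dimensional subspaces of $\F_p^n$ is all of $\SL_n(\F_p)$.
\end{theorem}

\begin{proposition}\label{prop:transitive}
For $n=4,5$, the group $\Gamma$ is not transitive on $\mathcal F_n$.
\end{proposition}

\begin{proof}
Suppose that it is transitive. We produce an element of order five.

\smallskip\noindent
\emph{Step 1: reduction to $\SL_n(\Z)$.}
For a prime $p$, let $m$ be the order of the image of $v_p\circ\det\colon\Gamma\to\Z/n$. The group $\Gamma$ is bounded in $\PGL_n(\Q_p)$, so it stabilizes a simplex of the Bruhat--Tits building. The vertices of a simplex have distinct types, and $\Gamma$ translates types through $v_p\circ\det$. The orbit of one vertex of this simplex is therefore a lattice chain
\[
\dots\supset L_i\supset L_{i+1}\supset\dots,\qquad
L_{i+m}=pL_i,\qquad\dim_{\F_p}L_i/L_{i+1}=n/m,
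\]
on which $\Gamma$ acts by shifts. For a subspace $V$ of $\Q_p^n$ and $i\in\Z/m$, put
\[
d_V(i)=\dim_{\F_p}(V\cap L_i)/(V\cap L_{i+1}).
\]
An element of $\Gamma$ changes all these functions by the same cyclic shift. Choose a rational basis adapted to the chain, and consider its coordinate subspaces.

If $n=4$ and $m=2$, there are rational planes with $d_V=(2,0)$ and $(1,1)$. If $n=m=4$, there are rational planes with $d_V=(1,1,0,0)$ and $(1,0,1,0)$. If $n=m=5$, the function of a line is nonzero at one index $i$, and that of a hyperplane is zero at one index $j$. The difference $j-i$ is $\Gamma$-invariant and takes every nonzero value on $\mathcal F_5$. Each case contradicts transitivity.

Thus $m=1$ for every $p$. As $\Gamma\subset\PSL_n(\R)$, all determinants are $n$th powers in $\Q$. Hence $\Gamma$ is the image of its preimage $\widetilde\Gamma\subset\SL_n(\Q)$. This arithmetic group preserves a lattice in $\Q^n$. After conjugation, it is a subgroup of finite index in $\SL_n(\Z)$.

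\smallskip\noindent
\emph{Step 2: the reductions modulo primes.}
Let $B_p$ be the image of $\widetilde\Gamma$ in $\SL_n(\F_p)$. Every flag over $\F_p$ is the reduction of a rational flag. For $n=4$, it follows that $B_p$ is transitive on two-dimensional subspaces.

The same is true for $n=5$. Indeed, $B_p$ is transitive on lines, and the stabilizer of a line $l$ is transitive on the hyperplanes of $\F_p^5/l$. A linear automorphism fixes equally many lines and hyperplanes. By orbit counting, the stabilizer is also transitive on the lines of $\F_p^5/l$.

Theorem~\ref{thm:CK} now gives $B_p=\SL_n(\F_p)$ for odd $p$. The spaces $\F_2^4$ and $\F_2^5$ have $35$ and $155$ two-dimensional subspaces, so $5$ divides $|B_2|$. Since $25$ does not divide $|\SL_n(\F_2)|$, the index of $B_2$ is prime to $5$.

\smallskip\noindent
\emph{Step 3: the index of $\widetilde\Gamma$.}
By the congruence subgroup theorem \cite{BMS}, $\widetilde\Gamma$ is the preimage of a subgroup $B\subset\SL_n(\Z/D)$, where we may assume that $10\mid D$. Let $5^e$ be the largest power of $5$ dividing $D$. Put $Q_5=\SL_n(\Z/5^e)$, and put $Q_p=\SL_n(\F_p)$ for the other odd primes $p\mid D$.

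Recall that a subgroup of $Q_5$ mapping onto $\SL_n(\F_5)$ is all of $Q_5$. This is Serre's lifting argument \cite[Chapter~IV, \S3.4]{Serre}: the $5^j$th power of any lift of a transvection $1+E$ is congruent to $1+5^jE$ modulo $5^{j+1}$, and such matrices $E$ span $\fsl_n(\F_5)$. It follows that $B$ maps onto every $Q_p$, and that the only simple quotient of $Q_p$ is $\PSL_n(\F_p)$.

These simple groups are pairwise nonisomorphic and larger than $\SL_n(\F_2)$. By Goursat's lemma, the image of $B$ under
\[
\SL_n(\Z/D)\longrightarrow\SL_n(\F_2)\times\prod_{p\mid D,\ p\text{ odd}}Q_p
\]
is $B_2\times\prod_pQ_p$. The kernel of this map has order prime to $5$. Hence $[\SL_n(\Z):\widetilde\Gamma]$ is prime to $5$.

Since $n\geq4$, the group $\SL_n(\Z)$ has an element of order five. It must fix a point of $\SL_n(\Z)/\widetilde\Gamma$, so one of its conjugates lies in $\widetilde\Gamma$. Its image in $\Gamma$ has order five, a contradiction.
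\end{proof}

\subsection{Even-dimensional classes}

\begin{proposition}\label{prop:SL}
If $n\geq4$ is even, then $H^{2n-4}(M;\Q)\neq0$. If $n=5$, then $H^{2i}(M;\Q)\neq0$ for some $i\geq1$.
\end{proposition}

\begin{proof}
Let $n$ be even, and apply Lemma~\ref{lem:symbol} to summands of dimensions $(2,n-2)$. If an element stabilizing $F$ has diagonal blocks with determinants $d_1,d_2$, then its determinant on the Lie algebra of $N$ is $d_1^{n-2}d_2^{-2}>0$. So (b) holds. For $n\geq6$, condition (a) holds because the dimensions differ.

For $n=4$, any two rational planes have a common rational complement. By Proposition~\ref{prop:transitive}, there are therefore complementary planes in different $\Gamma$-orbits. Taking them as the summands gives (a).

Let $n=5$. Any two members of $\mathcal F_5$ have a common rational opposite, so there are opposite flags in different orbits. Write them as
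\[
V_1\subset V_1\oplus V_2,\qquad V_3\subset V_3\oplus V_2,
\]
with summands of dimensions $(1,3,1)$. The other flags $F^\sigma$ have different types, so (a) holds. The determinant on the Lie algebra of $N$ is now $d_1^4d_3^{-4}>0$. Hence $b_7(M)\geq1$.

The form $x_5$ is detectable by Lemma~\ref{lem:tau}, so $b_5(M)\geq1$ as well. The compact dual $\operatorname{SU}(5)/\operatorname{SO}(5)$ has Euler characteristic zero, and Harder's Gauss--Bonnet formula \cite{Harder} gives $\chi(M)=0$. The even Betti numbers therefore add up to at least two, whereas $b_0(M)=1$.
\end{proof}

\section{Proof of the nonrigidity theorems}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Combine Propositions~\ref{prop:generic} and~\ref{prop:SL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
If $\Gamma$ has no subgroup of index two, apply Theorem~\ref{thm:even} and Theorem~\ref{thm:principle}(i).

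Suppose that it has one. Every factor of $X$ has rank at least three, so $\Gamma$ has property (T), and $H_1(M;\Z)$ is finite. Its order is even. Therefore
\[
0\neq\operatorname{Ext}\bigl(H_1(M;\Z),\Z/2\bigr)\subset H^2(M;\Z/2),
\]
and Theorem~\ref{thm:principle}(i) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The group $\Out(\Gamma)$ is finite by strong rigidity \cite{Margulis}. By Theorem~\ref{thm:principle}(ii), it suffices to find rational cohomology in a positive degree divisible by four. Under either of the first two hypotheses, this follows from Lemma~\ref{lem:forms}(i),(ii) and Corollary~\ref{cor:factor}. So assume that $X$ has at least seven factors.

Suppose that at least three factors are not of type $\fsl(4,\R)$. On all factors not of this type, choose forms $\xi_v$ as in Lemma~\ref{lem:forms}(iii), compatibly with isometries between factors. If some $\deg\xi_v$ is divisible by four, use Corollary~\ref{cor:factor}. Otherwise every homogeneous component of the $\Isom(X)$-invariant form
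\[
\sum_{v<w}\xi_v\wedge\xi_w
\]
has degree divisible by four. Each summand omits a factor, so Lemma~\ref{lem:factor} applies.

In the remaining case, $\mathbf H=\PGL_4$ and $k$ has at least five real places. Since $\Pi$ acts freely, the stabilizer of a set of four real places contains an odd permutation only if the set is an orbit of a cyclic subgroup of order four. Two such orbits with three points in common are equal, because the two subgroups then have three elements in common. Hence some set of four real places satisfies the hypothesis of Lemma~\ref{lem:sl4}, and $H^{20}(M;\Q)\neq0$.
\end{proof}

\section{A properly rigid reducible manifold}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
The subgroup of index two in $\PSL_2(\Z)$ is a free product $\langle a\rangle*\langle b\rangle$ of two groups of order three. Let it act on seven letters by
\[
a\longmapsto(123)(567),\qquad b\longmapsto(345),
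\]
and let $\Delta$ be the stabilizer of a letter. The quotient of the Bass--Serre tree by $\Delta$ has eight vertices and seven edges. Exactly five of the vertices have nontrivial stabilizer. Thus $\Delta$ is a free product of five groups of order three.

Put $E=\F_3^5$. Choose bases $\mathcal B_1,\mathcal B_2$ of $E$ such that no vector of one is proportional to a vector of the other. The $25$ planes spanned by a vector of $\mathcal B_1$ and a vector of $\mathcal B_2$ contain at most $20+4\cdot25=120$ nonzero vectors. The complement of a hyperplane contains $162$ vectors. So the vectors outside these planes span $E$, and we choose a basis $\mathcal B_3$ among them. Any three vectors, one from each basis, are linearly independent.

Let $\phi_i\colon\Delta\to E$ send generators of the five free factors to the members of $\mathcal B_i$, and define
\[
\Gamma=\bigl\{(g_1,g_2,g_3)\in\Delta^3\ \big|\ \phi_1(g_1)+\phi_2(g_2)+\phi_3(g_3)=0\bigr\}.
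\]
An element of finite order in $\Delta$ is conjugate into a free factor. By the choice of the bases, $\Gamma$ is torsion-free. It has finite index in $\PSL_2(\Z)^3$. The quotient $M$ of a product of three hyperbolic planes by $\Gamma$ is therefore an arithmetic six-manifold of $\Q$-rank three.

The module $\F_4[E]$ is the sum of the characters $\chi\colon E\to\F_4^\times$. Shapiro's lemma and the K\"unneth formula give
\[
H^*(\Gamma;\F_4)\cong\bigoplus_\chi\ \bigotimes_{i=1}^3H^*(\Delta;\chi\circ\phi_i).
\]
The group $\Delta$ has cohomological dimension one over $\F_4$, and $H^1(\Delta;\F_4)=0$. So the summand with $\chi=1$ lies in degree zero. If $\chi\neq1$, every $\chi\circ\phi_i$ is nontrivial, and the summand lies in degree three. Hence $H^2(M;\Z/2)=0$.

The group $\Gamma$ acts freely and cocompactly on a product of three trees, so $M$ has the homotopy type of a three-complex. The first three homotopy groups of $\GTOP$ are $0$, $\Z/2$ and $0$. Consequently,
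\[
[M,\GTOP]\cong H^2(M;\Z/2)=0.
\]
Finally, $\Wh(\Gamma)=\widetilde K_0(\Z\Gamma)=0$ because $\Gamma$ is a torsion-free $\operatorname{CAT}(0)$ group \cite{BL}. Theorem~\ref{thm:principle}(iii) shows that $M$ is properly rigid.
\end{proof}

\section{The remaining symmetric spaces}

Theorem~\ref{thm:main}(i) has no exceptions, but it is a statement about maps. For the finitely many spaces $X$ excluded from Theorem~\ref{thm:infinite}, we have not shown in general that the domain of the exotic equivalence can be chosen nonhomeomorphic to $M$.

\begin{problem}
Is every irreducible locally symmetric manifold of finite volume and $\Q$-rank at least three properly homotopy equivalent to infinitely many pairwise nonhomeomorphic manifolds?
\end{problem}

By Proposition~\ref{prop:SL} and Theorem~\ref{thm:principle}(ii), the answer is affirmative for all the lattices of Section~\ref{sec:SL} with $n$ even. In particular, it is affirmative for every torsion-free subgroup of finite index in $\SL_4(\Z)$. For $\SL_5(\Z)$, our argument does not determine the degree of the even-dimensional class.

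\end{document}
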